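\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{case}{Case}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\title{Learning simple grammars in polynomial time,\\
with an application to session types}
\author{Claude}
\date{Autonomous unpublished manuscript}

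\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm that learns any simple deterministic
language from membership and equivalence queries, and whose conjectures are
all simple grammars. Earlier polynomial-time algorithms either conjecture
general context-free grammars or are given in advance a sample that uses every
production of the target. The grammar returned has the least possible number of
nonterminals and of productions. As an application, we learn in polynomial time
those context-free session types that can always run to completion.
\end{abstract}

\section{Introduction}

A basic question about any class of machines is whether its members can be
reconstructed from their behaviour. The standard formulation is due to
Angluin~\cite{Ang87}. A learner may ask whether a word belongs to an unknown
language (a \emph{membership query}). It may also propose a machine and receive
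either confirmation or a counterexample (an \emph{equivalence query}). Angluin
showed that these queries suffice to learn deterministic finite automata in
polynomial time. Much less is known for machines with a stack, since a word does
not reveal where symbols are pushed and popped.

This paper studies the question for \emph{simple grammars}, the grammars in
Greibach normal form with at most one production for each nonterminal and
terminal~\cite{KH66}. They generate the simple deterministic languages, which
include all regular languages with an endmarker. They also underlie
context-free session types, a formalism for recursive communication
protocols~\cite{TV16}.

In 1990 Ishizaka gave a polynomial-time learner for these languages that uses
\emph{extended} equivalence queries: its conjectures are context-free grammars
that need not be simple~\cite{Ish90}. The distinction matters. A teacher who
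holds the target grammar can decide whether another simple grammar is equivalent
to it, whereas the same question for a context-free grammar is undecidable.
Tajima, Tomita, Wakatsuki and Terada~\cite{TTWT04} considered the problem with
ordinary equivalence queries, and reduced it to finding a sample that uses every
production of the target. To our knowledge it has remained open. Our main result
solves it.

\begin{thm}\label{thm:main}
There is a deterministic algorithm that learns the language of any simple
grammar $\G$ from membership queries and equivalence queries on simple grammars.
Its running time is polynomial in the number of productions of $\G$ and the
length of the longest counterexample. No conjecture has more nonterminals or
more productions than $\G$.
\end{thm}

The learner needs no prior bound on $\G$. It sees only the language, so the
bounds hold for every simple grammar of that language at once. In particular,
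the output minimises both the number of nonterminals and the number of
productions.

The conjectures also inherit the syntactic shape of session types. Call a type
\emph{terminable} if each of its partial runs extends to a complete run.

\begin{thm}\label{thm:types}
Given one complete run, a terminable context-free session type can be learned in
polynomial time from membership and equivalence queries about complete runs.
Every conjecture is a terminable session type, presented by recursive equations.
\end{thm}

\subsection{Related work}

Table~\ref{tab} collects the results closest to ours. Already for finite
automata, neither kind of query suffices alone~\cite{Ang81,Ang90}. General
context-free grammars cannot be learned in polynomial time under cryptographic
assumptions~\cite{AK95}. Positive results often assume that the learner can see
the recursive structure, through unlabelled parse trees~\cite{Sak90} or marked
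calls and returns~\cite{KMV06}. Others restrict the target, for example to very
simple grammars~\cite{Yok03} or to grammars whose nonterminals generate mutually
congruent words~\cite{Cla10}.

\begin{table}[t]\centering\small
\begin{tabular}{|l|l|l|}\hline
Target & Available besides membership queries & Polynomial time\\\hline
deterministic finite automata & equivalence queries & yes~\cite{Ang87}\\
simple grammars & extended equivalence queries & yes~\cite{Ish90}\\
simple grammars & a sample using every production & yes~\cite{TTWT04}\\
simple grammars & equivalence queries & \textbf{yes}\\
context-free grammars & equivalence queries & no, conditionally~\cite{AK95}\\\hline
\end{tabular}
\caption{Learning with queries. The result of this paper is in bold.}\label{tab}
\end{table}

Our method comes from equivalence checking. Poças, Silva and
Vasconcelos~\cite{PSV26} decide bisimilarity of simple grammars by \emph{basis
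updating}. They show that an equation $X\alpha\sim Y\beta$ has essentially one
solution. Their algorithm therefore guesses that solution and proceeds as if the
guess were right. When a guess fails, it records the failure permanently, which
bounds the number of revisions. We apply this scheme to a grammar that is not
given, with factors of counterexamples in the place of nonterminals. The form of
uniqueness we need is the normed one, which also underlies earlier algorithms
and normal forms~\cite{KH66,HJM96,BCFR06}.

Three further ingredients are borrowed. Testing membership in the language of a
nonterminal through a prefix and a shortest suffix of an example follows
Ishizaka~\cite{Ish90}. Comparing candidates on a growing set of test words
follows Angluin~\cite{Ang87}. The analysis of negative counterexamples is a form
of Shapiro's contradiction backtracing~\cite{Sha83}. What is new is a set of
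closure conditions, enforceable by membership queries, under which a
\emph{deterministic} conjecture simulates every production seen so far.

\subsection{Paper outline and technical contributions}

Section~\ref{sec:background} defines the learning problem.

In Section~\ref{sec:intervals} we attach a language equation to each factor of an
example. We show that it has at most one solution among prefix codes
(Lemma~\ref{lem:unique}). The proof is effective: it turns a word on which a code
differs from the candidate into a word on which that code violates the equation.

Section~\ref{sec:bases} introduces closed bases and the grammars they define.
Closure addresses the main obstacle. A nondeterministic conjecture can keep
every unrefuted production, so each word that it misses reveals a new production
of the target. A deterministic conjecture must choose among the candidates. After
a bad choice, a missed word may reveal nothing while creating further candidates.
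Over a closed basis the choice is immaterial (Lemma~\ref{lem:dec}).

Section~\ref{sec:algorithm} presents the algorithm, which traces each violation
of closure to one wrong guess. Section~\ref{sec:correctness} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:types} proves
Theorem~\ref{thm:types}. Section~\ref{sec:conclusion} lists open questions.

\section{Background}\label{sec:background}

\subsection{Languages and codes}

Fix a finite alphabet $\T$ of terminals. For a language $M$ and a word $u$, let
$u^{-1}M=\{z: uz\in M\}$. A word \emph{separates} two languages if it belongs to
exactly one of them. By a \emph{code} we mean a set of nonempty words, none of
which is a proper prefix of another.

\begin{prop}[Products]\label{prop:products}
Let $P,Q$ be codes and let $M,M',N$ be languages.
\begin{enumerate}
\item If $y\in P$ then $y^{-1}(PM)=M$. Moreover, $PQ$ is a code.
\item If $z$ separates $MN$ from $M'N$, then a prefix of $z$ separates $M$ from $M'$.
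\item If $z$ separates $NM$ from $NM'$, then a suffix of $z$ separates $M$ from $M'$.
\end{enumerate}
\end{prop}

\begin{proof}
Item 1 holds because a word has at most one prefix in a given code. For items 2
and 3, factorise $z$ according to the product that contains it.
\end{proof}

We use these facts without further reference.

\subsection{Grammars and queries}

\begin{defi}[Simple grammar]
A \emph{simple grammar} $\G=(\V,\T,\Pc,\gamma_0)$ has a finite set $\V$ of
nonterminals, a start word $\gamma_0\in\V^+$ and a finite set $\Pc$ of productions
$X\step{a}\alpha$, where $X\in\V$, $a\in\T$ and $\alpha\in\V^*$. There is at most
one production for each pair $(X,a)$. A production induces transitions
$X\delta\step{a}\alpha\delta$ for all $\delta\in\V^*$, and transitions extend to
words of terminals as usual. We put
$L_\G(\gamma)=\{w:\gamma\step{w}\eps\}$ and $L(\G)=L_\G(\gamma_0)$.
\end{defi}

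If a single start symbol is required, one adds a fresh nonterminal with the
transitions of $\gamma_0$. We have
$L_\G(\gamma\delta)=L_\G(\gamma)L_\G(\delta)$. By determinism, $L_\G(\gamma)$ is a
code for $\gamma\neq\eps$, and $\gamma\step{u}\delta$ implies
$u^{-1}L_\G(\gamma)=L_\G(\delta)$.

\begin{prob}[Learning simple grammars]
Let $L=L(\G)$ for an unknown simple grammar $\G$. Find a simple grammar for $L$
using the following queries.
\begin{itemize}
\item \emph{Membership}: given a word, the teacher says whether it is in $L$.
\item \emph{Equivalence}: given a simple grammar $\Hy$, the teacher either confirms
that $L(\Hy)=L$ or returns a word separating the two languages. This
counterexample is \emph{positive} if it is in $L$, and \emph{negative} otherwise.
\end{itemize}
\end{prob}

From now on $\G$ and $L$ are fixed. We write $p$ for the number of productions of
$\G$, and $m$ for the length of the longest counterexample received so far. We
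require the time spent to be polynomial in $p$ and $m$ at every point of the
execution, whichever counterexamples the teacher chooses.

\section{Intervals and unique solutions}\label{sec:intervals}

A factor of a word of $L$ may or may not be generated by a nonterminal. In this
section we show that, if it is, the language of that nonterminal is determined
and can be queried.

\begin{defi}[Interval]
An \emph{interval} of a word $w\in L$ is a triple $I=(u,x,v)$ with $w=uxv$ and
$x\ne\eps$. Its \emph{label} is $x_I=x$, and its length and first letter are those
of $x$. We put
\[\In(I)=u^{-1}L,\qquad \Out(I)=(ux)^{-1}L.\]
If $x=yr$ with $y,r\neq\eps$, then $J=(u,y,rv)$ is a \emph{proper prefix} of $I$,
$R=(uy,r,v)$ is a \emph{proper suffix} of $I$, and we write $I=JR$. If $|y|=1$ we
call $R$ the \emph{tail} of $I$, written $\tail(I)$. For $|x|=1$ we put
$\tail(I)=\eps$.
\end{defi}

When $I=JR$ we have $\In(J)=\In(I)$, $\Out(J)=\In(R)$ and $\Out(R)=\Out(I)$.
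Consider the equation
\[\In(I)=P\cdot\Out(I)\]
in an unknown code $P$. We now describe its only possible solution.

\begin{defi}[Anchor, candidate]
The \emph{anchor} $v_I$ of $I=(u,x,v)$ is the shortest suffix of $v$ that belongs
to $\Out(I)$. The \emph{candidate} $K_I$ is the set of words in
$\{y\in\T^+ : yv_I\in\In(I)\}$ that have no proper prefix in that set.
\end{defi}

The anchor exists because $v\in\Out(I)$, and $|v|+1$ membership queries find it.
The candidate is a code. With $|z|$ further queries we find the prefix of a word
$z$ that lies in $K_I$, or learn that there is none.

\begin{lem}[Unique solution]\label{lem:unique}
Let $I$ be an interval and $P$ a code. Suppose that $z$ separates $P$ from $K_I$,
and let $y$ be the shortest prefix of $z$ that does so. Then $yv_I$ separates
$\In(I)$ from $P\cdot\Out(I)$. In particular, $\In(I)=P\cdot\Out(I)$ implies $P=K_I$.
\end{lem}

\begin{proof}
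No proper prefix of $y$ lies in $P\cup K_I$. Indeed, by minimality such a prefix
would lie in both codes, and one of them contains $y$. There are two cases.
\begin{itemize}
\item \textbf{Case} $y\in P\setminus K_I$. Then $yv_I\in P\cdot\Out(I)$. If also
$yv_I\in\In(I)$, then some prefix of $y$ is in $K_I$. This prefix can be neither
proper nor $y$ itself. Hence $yv_I\notin\In(I)$.
\item \textbf{Case} $y\in K_I\setminus P$. Then $yv_I\in\In(I)$. Suppose that
$yv_I=y't$ with $y'\in P$ and $t\in\Out(I)$. No prefix of $y$ is in $P$, so $y'$ is
longer than $y$. Thus $t$ is a proper suffix of $v_I$, against the choice of the
anchor. Hence $yv_I\notin P\cdot\Out(I)$.\qedhere
\end{itemize}
\end{proof}

\begin{defi}[Validity, refutation]
An interval $I$ is \emph{valid} if $x_I\in K_I$ and $\In(I)=K_I\cdot\Out(I)$. A word
$z$ \emph{refutes} $I$ if $z=x_I\notin K_I$, or if $z$ separates $\In(I)$ from
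$K_I\cdot\Out(I)$.
\end{defi}

Thus an interval is valid exactly when no word refutes it. Call $(u,x,v)$ an
\emph{occurrence} of the nonterminal $X$ if, for some $\delta$, we have
$\gamma_0\step{u}X\delta$, $x\in L_\G(X)$ and $v\in L_\G(\delta)$.

\begin{lem}[Occurrences]\label{lem:occ}
Every occurrence $I$ of $X$ is valid, with $K_I=L_\G(X)$. For $w\in L$, the
interval $(\eps,w,\eps)$ is valid, with candidate $L$.
\end{lem}

\begin{proof}
For an occurrence, $\In(I)=L_\G(X)L_\G(\delta)$ and $\Out(I)=L_\G(\delta)$. For
$I=(\eps,w,\eps)$, we have $\In(I)=L$ and $\Out(I)=\{\eps\}$. Apply
Lemma~\ref{lem:unique} with $P=L_\G(X)$ and $P=L$, respectively.
\end{proof}

The next three lemmas move evidence of an error from one equation to another.
Their proofs are procedures that need only membership tests in the languages
involved.

\begin{lem}[A refutation excludes every code]\label{lem:refute}
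Let $z$ refute $I$, and let $P$ be a code containing $x_I$. Then we can find a word
of length at most $|z|+|v_I|$ that separates $\In(I)$ from $P\cdot\Out(I)$.
\end{lem}

\begin{proof}
If $z=x_I\notin K_I$, then $z$ separates $P$ from $K_I$ and
Lemma~\ref{lem:unique} applies. Otherwise $z$ separates $\In(I)$ from
$K_I\cdot\Out(I)$. Then either $z$ is the required word, or it separates
$P\cdot\Out(I)$ from $K_I\cdot\Out(I)$. In the latter case a prefix of $z$
separates $P$ from $K_I$, and Lemma~\ref{lem:unique} applies again.
\end{proof}

\begin{lem}[Tails]\label{lem:tail}
Let $I$ have length at least $2$, first letter $a$ and tail $R$, and suppose that
$x_I\in K_I$. Then $K_R=a^{-1}K_I$. Moreover, if $z$ refutes $R$ then $az$ refutes $I$.
\end{lem}

\begin{proof}
We have $v_R=v_I$ and $\In(R)=a^{-1}\In(I)$. Since $a$ is a proper prefix of
$x_I\in K_I$, we have $av_I\notin\In(I)$. The definition of candidates now gives
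$K_R=a^{-1}K_I$. In particular $x_R\in K_R$. A word refuting $R$ therefore
separates $\In(R)=a^{-1}\In(I)$ from
$K_R\cdot\Out(R)=a^{-1}(K_I\cdot\Out(I))$.
\end{proof}

\begin{lem}[Splits]\label{lem:split}
Let $I=JR$, and let $z$ separate $K_I$ from $K_JK_R$. Then we can find a word of
length at most $|z|+|v_I|$ that refutes $J$ or refutes $R$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:unique} with $P=K_JK_R$ gives a word $t$, within the length bound,
that separates $\In(J)$ from $K_JK_R\cdot\Out(R)$. If $t$ separates $\In(J)$ from
$K_J\cdot\Out(J)$, it refutes $J$. Otherwise it separates $K_J\cdot\In(R)$ from
$K_JK_R\cdot\Out(R)$, and one of its suffixes refutes $R$.
\end{proof}

\section{Bases and their grammars}\label{sec:bases}

The learner guesses that every interval is valid and that all candidates are
equal, until it has evidence to the contrary. A basis stores that evidence.

\begin{defi}[Basis]
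A \emph{basis} $\B=(W,E,\Sc)$ consists of:
\begin{itemize}
\item a finite nonempty \emph{sample} $W\subseteq L$, whose intervals are called
the intervals of $\B$;
\item a finite set $E$ of \emph{tests}, containing the labels of all these intervals;
\item a set $\Sc$ of intervals of $\B$, each stored with a word that refutes it,
and containing every interval $I$ of $\B$ with $x_I\notin K_I$.
\end{itemize}
The intervals of $\B$ outside $\Sc$ are \emph{live}. For intervals of $\B$ we write
$I\equiv I'$ if $K_I\cap E=K_{I'}\cap E$.
\end{defi}

Valid intervals are always live. Since labels are tests, we also have
\begin{equation}\label{eq:label}
I\equiv I'\text{ and }I'\text{ live}\quad\Longrightarrow\quad x_{I'}\in K_I.
\end{equation}

\begin{defi}[Closed basis]
A basis is \emph{closed} if the following hold for all live intervals $I,I'$.
\begin{enumerate}
\item[(C1)] If $I$ has length at least $2$, then $\tail(I)$ is live.
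\item[(C2)] If $I\equiv I'$, and both have length at least $2$ and the same first
letter, then $\tail(I)\equiv\tail(I')$.
\item[(C3)] If $I\equiv I'$ and $I=JR$ with $J$ live, then $I'=J'R'$ for some $J',R'$
such that $J'$ is live, $J\equiv J'$ and $R\equiv R'$.
\end{enumerate}
\end{defi}

For the rest of this section, let $\B$ be closed. By (C1), all proper suffixes of
a live interval are live.

\begin{defi}[Atom, decomposition]
An \emph{atom} is a live interval with no live proper prefix. For an atom $A$, let
$[A]$ be the set of atoms equivalent to it. The \emph{decomposition} of a live
interval is a word of such classes. If $I$ is an atom, then $\dec(I)=[I]$.
Otherwise write $I=AR$, where $A$ is the shortest live proper prefix of $I$, and
put $\dec(I)=[A]\,\dec(R)$; note that $A$ is an atom. Finally, $\dec(\eps)=\eps$.
\end{defi}

\begin{lem}[Decomposition]\label{lem:dec}
Let $I,I'$ be live.
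\begin{enumerate}
\item If $I=JR$ with $J$ live, then $\dec(I)=\dec(J)\,\dec(R)$.
\item If $I\equiv I'$, then $\dec(I)=\dec(I')$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove item 1 by induction on the length of $J$. If $J$ is an atom, the claim is
the definition. Otherwise $J=AJ_1$ with $A$ an atom, and $A$ is also the shortest
live proper prefix of $I$. Both $J_1$ and $J_1R$ are live. By induction,
\[\dec(I)=[A]\,\dec(J_1R)=[A]\,\dec(J_1)\,\dec(R)=\dec(J)\,\dec(R).\]

For item 2, observe that by (C3) a live interval equivalent to an atom is itself
an atom. This settles the case in which $I$ is an atom. We continue by induction on
the length of $I$. Let $I=AR$ with $A$ an atom. By (C3), $I'=A'R'$ with $A'$ live,
$A\equiv A'$ and $R\equiv R'$. Then $A'$ is an atom and $R,R'$ are live. Hence
$\dec(I)=[A]\,\dec(R)=[A']\,\dec(R')=\dec(I')$.
\end{proof}

\begin{defi}[Grammar of a closed basis]
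The nonterminals of $\Hy_\B$ are the classes of atoms. Each atom $A$, with first
letter $a$, contributes the production
\[[A]\step{a}\dec(\tail(A)).\]
The start word is $\dec(I_0)$, where $I_0=(\eps,w_0,\eps)$ for a fixed $w_0\in W$.
\end{defi}

\begin{lem}[Determinism]\label{lem:grammar}
The grammar $\Hy_\B$ is simple. For every live interval $I$ with first letter $a$,
it has the transition $\dec(I)\step{a}\dec(\tail(I))$.
\end{lem}

\begin{proof}
Let $A\equiv A'$ be atoms with the same first letter. By \eqref{eq:label}, both
labels lie in the code $K_A$. So if one of the atoms has length $1$, so does the
other. Otherwise their tails are live and equivalent, by (C1) and (C2), and have
the same decomposition by Lemma~\ref{lem:dec}(2). In both cases $A$ and $A'$
contribute the same production.

The second claim holds for atoms by definition. If $I=AR$ with $A$ an atom, then
$\dec(I)\step{a}\dec(\tail(A))\,\dec(R)$. If $A$ has length $1$, then
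$\tail(I)=R$ and we are done. Otherwise $\tail(I)=\tail(A)R$, and
Lemma~\ref{lem:dec}(1) applies.
\end{proof}

\section{The learning algorithm}\label{sec:algorithm}

\subsection{Overview of the algorithm}

The learner first conjectures a grammar with one nonterminal and no productions.
Unless $L$ is empty, it receives a word $w_0\in L$. From then on it maintains a
basis, which changes in two ways.
\begin{itemize}
\item An \emph{extension} by $w\in L$ adds $w$ to $W$ and its nonempty factors to
$E$. Each interval $I$ of $w$ with $x_I\notin K_I$ enters $\Sc$, with refutation
$x_I$. The first basis is obtained from empty sets by an extension by $w_0$.
\item An \emph{update} withdraws a guess. Either a live interval enters $\Sc$
together with a refutation, or a word enters $E$ that separates $K_I$ from $K_{I'}$
for some $I\equiv I'$.
\end{itemize}
Nothing is ever removed from $W$, $E$ or $\Sc$. The learner performs updates until
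the basis is closed, and then conjectures its grammar. A positive counterexample
causes an extension, and a negative one causes an update.

\subsection{Case analysis of the algorithm}

Each iteration executes the first of Cases~\ref{case:c1}--\ref{case:closed} that
applies. In particular, from Case~\ref{case:c2} onwards, proper suffixes of live
intervals are live.

\begin{case}[(C1) fails]\label{case:c1}
Let $I$ be live with first letter $a$, and let $z$ be the stored refutation of
$\tail(I)$. By Lemma~\ref{lem:tail}, $az$ refutes $I$. Add $I$ to $\Sc$.
\end{case}

\begin{case}[(C2) fails]\label{case:c2}
Let $I\equiv I'$ be live with first letter $a$, and let $z\in E$ separate the
candidates of their tails. By Lemma~\ref{lem:tail}, $az$ separates $K_I$ from
$K_{I'}$. Add $az$ to $E$.
\end{case}

In the next two cases, (C3) fails for $I\equiv I'$ and $I=JR$. All four intervals
are live.

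\begin{case}[(C3) fails and $x_{I'}\notin K_JK_R$]\label{case:nofactor}
By \eqref{eq:label}, $x_{I'}$ separates $K_I$ from $K_JK_R$. Use
Lemma~\ref{lem:split} to refute $J$ or $R$, and add that interval to $\Sc$.
\end{case}

\begin{case}[(C3) fails and $x_{I'}\in K_JK_R$]\label{case:factor}
Write $x_{I'}=yr$ with $y\in K_J$ and $r\in K_R$. Let $I'=J'R'$ be the split with
labels $y$ and $r$, and put
\[M=K_JK_R\cdot\Out(I').\]
We first find a word $t$ that separates $\In(I')$ from $M$. Since
$y^{-1}\In(I')=\In(R')$ and $y^{-1}M=K_R\cdot\Out(R')$, we have
\begin{equation}\label{eq:lift}
s\text{ separates }\In(R')\text{ from }K_R\cdot\Out(R')
\quad\Longrightarrow\quad ys\text{ separates }\In(I')\text{ from }M.
\end{equation}
As (C3) fails, one of the following subcases applies.
\begin{enumerate}
\item $R\not\equiv R'$. Some test separates $K_R$ from $K_{R'}$. Apply
Lemma~\ref{lem:unique} to $R'$ with $P=K_R$. This gives a word $s$ as in
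\eqref{eq:lift}, and we take $t=ys$.
\item $J\not\equiv J'$, or $J'\in\Sc$. Apply Lemma~\ref{lem:unique} to a separating
test, or Lemma~\ref{lem:refute} to the stored refutation, for the interval $J'$ and
the code $P=K_J$, which contains $y$. This gives a word $t_0$ separating $\In(I')$
from $K_J\cdot\In(R')$. If $t_0$ separates $\In(I')$ from $M$, take $t=t_0$.
Otherwise it separates $K_J\cdot\In(R')$ from $M$. It then has a suffix $s$ as in
\eqref{eq:lift}, and we take $t=ys$.
\end{enumerate}
The word $t$ must separate two consecutive languages in the list
\[\In(I'),\qquad K_{I'}\cdot\Out(I'),\qquad K_I\cdot\Out(I'),\qquad
K_JK_R\cdot\Out(I').\]
\begin{itemize}
\item If it separates the first two, it refutes $I'$. Add $I'$ to $\Sc$.
\item If it separates the middle two, a prefix of $t$ separates $K_{I'}$ from $K_I$.
Add that prefix to $E$.
\item If it separates the last two, a prefix of $t$ separates $K_I$ from $K_JK_R$.
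Use Lemma~\ref{lem:split} to refute $J$ or $R$, and add that interval to $\Sc$.
\end{itemize}
\end{case}

\begin{case}[The basis is closed]\label{case:closed}
Conjecture $\Hy=\Hy_\B$, and stop if the teacher confirms it. Otherwise pass the
counterexample $w$ to Case~\ref{case:pos} or Case~\ref{case:neg}.
\end{case}

\begin{case}[Positive counterexample]\label{case:pos}
Extend the basis by $w$.
\end{case}

\begin{case}[Negative counterexample]\label{case:neg}
We descend through pairs $(I,z)$ such that $I$ is live and
$z\in L_\Hy(\dec(I))\setminus K_I$. By Lemma~\ref{lem:occ}, $(I_0,w)$ is such a pair.
\begin{enumerate}
\item Suppose that $I=AR$ with $A$ an atom. Write $z=z_1z_2$ with
$z_1\in L_\Hy([A])$ and $z_2\in L_\Hy(\dec(R))$. If $z_1\notin K_A$, continue with
$(A,z_1)$. Otherwise, if $z_2\notin K_R$, continue with $(R,z_2)$. In the remaining
case $z\in K_AK_R\setminus K_I$. Use Lemma~\ref{lem:split} to refute $A$ or $R$, and
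add that interval to $\Sc$.
\item Suppose that $I$ is an atom, and write $z=az'$. The production of $[I]$ for $a$
comes from an atom $A\equiv I$ with first letter $a$, and
$z'\in L_\Hy(\dec(\tail(A)))$. If $z\in K_A$, then $z$ separates $K_A$ from $K_I$; add
it to $E$. Otherwise $A$ has length at least $2$, since length $1$ would give
$z=a=x_A\in K_A$. By Lemma~\ref{lem:tail}, $z'\notin K_{\tail(A)}$. Continue with
$(\tail(A),z')$.
\end{enumerate}
Each step shortens $z$, so the descent ends with an update.
\end{case}

\subsection{Illustration of the algorithm}

Let $L=\{a^ncb^n:n\geq0\}$ and $w_0=acb$. The six intervals have distinct labels,
which we use as their names. Initially all of them are live.
\[
\begin{array}{c|cccccc}
I & a & ac & acb & c & cb & b\\\hline
K_I & \{a\} & aL & L & L & Lb & \{b\}
\end{array}
\]
The only equivalence between distinct intervals is $acb\equiv c$. Condition (C3)
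fails, since $acb$ has the live proper prefixes $a$ and $ac$, while $c$ has none.
Two applications of Case~\ref{case:nofactor} refute both prefixes with the word $c$.
The basis is now closed, with classes $X=\{acb,c\}$ and $Y=\{b\}$. The conjecture
has start word $X$ and productions
\[X\step{a}XY,\qquad X\step{c}\eps,\qquad Y\step{b}\eps,\]
and the teacher confirms it.

For the target $\{c,acb,aacbb\}$ the learner reaches the same conjecture. Suppose
that it then receives the negative counterexample $a^3cb^3$. Case~\ref{case:neg}
visits the pairs $(acb,a^3cb^3)$, $(cb,a^2cb^3)$ and $(c,a^2cb^2)$. It adds the test
$a^2cb^2$, which splits the class $X$.

\section{Correctness of the algorithm}\label{sec:correctness}

Every conjecture is simple by Lemma~\ref{lem:grammar}, and the algorithm stops only
on a confirmed conjecture. It remains to bound the number of extensions, the size
of the conjectures, and the cost of the updates.

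\subsection{Positive counterexamples}

Let $\B$ be closed, and let $\Pc_W$ be the set of productions of $\G$ used in the
runs $\gamma_0\step{w}\eps$ for $w\in W$. If $X$ has an occurrence $I$ among the
intervals of $\B$, put
\[h(X)=\dec(I).\]
By Lemma~\ref{lem:occ}, all these occurrences of $X$ are live and equivalent. By
Lemma~\ref{lem:dec}(2), $h(X)$ is therefore well defined. We extend $h$ to words by
concatenation. It is defined on $\gamma_0$ and on every nonterminal appearing in
$\Pc_W$.

\begin{lem}[Simulation]\label{lem:sim}
Every word of $L$ whose run uses only productions of $\Pc_W$ belongs to $L(\Hy_\B)$.
\end{lem}

\begin{proof}
Let $X\step{a}Y_1\cdots Y_k$ be in $\Pc_W$. A use of this production in a sample word
gives an occurrence $I$ of $X$ with first letter $a$, whose tail is a concatenation
$I_1\cdots I_k$ of occurrences of $Y_1,\dots,Y_k$. (The tail is $\eps$ if $k=0$.)
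Each $I_j$ is live, and so is each suffix $I_j\cdots I_k$ of $I$. By
Lemma~\ref{lem:grammar} and Lemma~\ref{lem:dec}(1),
\[h(X)=\dec(I)\step{a}\dec(I_1)\cdots\dec(I_k)=h(Y_1\cdots Y_k).\]
Similarly, $I_0$ is a concatenation of occurrences of the symbols of $\gamma_0$, so
$\dec(I_0)=h(\gamma_0)$. Hence $h$ maps any run $\gamma_0\step{w}\eps$ that uses only
$\Pc_W$ to a run $\dec(I_0)\step{w}\eps$ of $\Hy_\B$.
\end{proof}

\begin{lem}[Sample size]\label{lem:sample}
At all times $|W|\le p$.
\end{lem}

\begin{proof}
The word $w_0$ uses at least one production. By Lemma~\ref{lem:sim}, each later
positive counterexample uses a production outside the current $\Pc_W$.
\end{proof}

\subsection{Size of the conjectures}

\begin{lem}[Minimality]\label{lem:size}
For a closed basis $\B$, the grammar $\Hy_\B$ has at most $|\V|$ nonterminals and at
most $p$ productions.
\end{lem}

\begin{proof}
Let $A=(u,x,v)$ be an atom with first letter $a$, and let $\gamma_0\step{u}X\delta$.
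Then $\G$ has a production for $(X,a)$, and the word $uxv$ has an occurrence $I$ of
$X$ that starts after $u$. As $I$ is live, it is not a proper prefix of $A$. So $A$
is either $I$ or the shortest live proper prefix of $I$, and $[A]$ is the first
symbol of $h(X)$. Thus $X$ determines $[A]$, and $(X,a)$ determines the production of
$[A]$ for $a$.
\end{proof}

\subsection{Termination}

\begin{lem}[Updates]\label{lem:updates}
The algorithm performs at most $pm(m+1)$ updates. All tests and stored refutations
have length $O(pm^3)$.
\end{lem}

\begin{proof}
Sample words are counterexamples. By Lemma~\ref{lem:sample}, the basis therefore has
at most $N=pm(m+1)/2$ intervals. Consider the size of $\Sc$ and the number of
$\equiv$-classes of all intervals, live or not. Neither quantity ever decreases, both
are at most $N$, and each update increases one of them. So there are at most $2N$
updates.

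Before an update, let $\ell\ge m$ bound the lengths of the tests and stored
refutations. Labels and anchors have length at most $m$. Cases~\ref{case:c1}
and~\ref{case:c2} store a word of length at most $\ell+1$.
Cases~\ref{case:nofactor} and~\ref{case:neg} store one of length at most $2m$. In
Case~\ref{case:factor}, the words $s$ and $t_0$ have length at most $\ell+m$. Hence
$|t|\le\ell+2m$, and the stored word has length at most $\ell+3m$. Extensions store
only words of length at most $m$. All lengths are thus at most $m+6mN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every iteration except the last performs an extension or an update. By
Lemmas~\ref{lem:sample} and~\ref{lem:updates}, at any point there have been $O(pm^2)$
iterations, and hence $O(pm^2)$ equivalence queries.

The basis has $O(pm^2)$ intervals and $O(pm^2)$ tests, each of length $O(pm^3)$. So we
can compute $\equiv$, check (C1)--(C3) by enumeration, and build $\Hy_\B$ in polynomial
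time. Updates test membership only in products of at most two candidates, possibly
followed by a language $u^{-1}L$. Since candidates are codes, one left-to-right scan
decides such a test. Separating prefixes and suffixes are found by trying all of
them. The descent of Case~\ref{case:neg} has at most $m$ steps, and parses by running
$\Hy$. Thus the time spent is at every point polynomial in $p$ and $m$.

The algorithm also stops if the teacher keeps choosing longer counterexamples. Indeed,
after the last extension the set of intervals is fixed, and its size bounds the
number of updates. Lemma~\ref{lem:size} gives the bounds on the conjectures.
\end{proof}

\section{Context-free session types}\label{sec:types}

Context-free session types~\cite{TV16} are built from messages ${?}M$ and ${!}M$,
choices $\oplus\{\ell\colon T_\ell\}$ and $\&\{\ell\colon T_\ell\}$, the empty protocol
$\mathsf{skip}$, sequential composition and recursion. Their actions are ${?}M$,
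${!}M$, $\oplus\ell$ and $\&\ell$.

\begin{defi}[Session grammar]
A \emph{session grammar} is a simple grammar over these actions in which each
nonterminal has either a single production, labelled by a message, or only
productions labelled $\oplus\ell$, or only productions labelled $\&\ell$.
\end{defi}

A session grammar is a system of recursive type equations, with concatenation read as
sequential composition. For example, the productions
$X\step{\&\mathrm{leaf}}\eps$, $X\step{\&\mathrm{node}}XYX$ and
$Y\step{?\mathsf{int}}\eps$ stand for
\[X=\&\{\mathrm{leaf}\colon\mathsf{skip},\ \mathrm{node}\colon X;Y;X\},
\qquad Y={?}\mathsf{int}.\]
We use the conversion in~\cite[Section~7]{PSV26}. It turns a type $T$ of size $|T|$
into a word over a session grammar with at most $|T|$ nonterminals, each with at most
$|T|$ productions. Two types are equivalent exactly when their words are bisimilar.
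The \emph{complete runs} of $T$ are the words of the resulting language. The type is
terminable if every reachable word of nonterminals has a nonempty language.

\begin{lem}[Runs determine the type]\label{lem:runs}
Two terminable types are equivalent if and only if they have the same complete runs.
\end{lem}

\begin{proof}
A reachable word has an $a$-transition exactly when its language contains a word
beginning with $a$. By determinism, equality of languages is therefore a bisimulation
on reachable words. Conversely, the only reachable word without transitions is $\eps$,
so bisimilar words have the same complete runs.
\end{proof}

\begin{lem}[Shape of the conjectures]\label{lem:shape}
If $\G$ is a session grammar and $\B$ is closed, then $\Hy_\B$ is a session grammar in
which every nonterminal has a nonempty language.
\end{lem}

\begin{proof}
Let $A=(u,x,v)$ be an atom. Repeated use of Lemma~\ref{lem:grammar} gives
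$[A]\step{x}\eps$. Now let $\gamma_0\step{u}X\delta$. Each production of $[A]$ is
labelled by the first letter of an atom $A'\equiv A$. By \eqref{eq:label},
$x_{A'}\in K_A$, so $x_{A'}v_A\in\In(A)=L_\G(X\delta)$. Hence $X$ has a production with
the same label. The labels of $[A]$ thus form a subset of the labels of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
If the given run is empty, the type is equivalent to $\mathsf{skip}$. Otherwise we take
it as $w_0$, count its length in $m$, and omit the first equivalence query. By
Lemma~\ref{lem:shape}, each conjecture is a terminable session type. By
Lemma~\ref{lem:runs}, a wrong conjecture differs from $T$ on a complete run, which
serves as the counterexample. Since $p\le|T|^2$, Theorem~\ref{thm:main} gives a running
time polynomial in $|T|$ and $m$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Simple deterministic languages can be learned in polynomial time from the same two
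queries as regular languages, with conjectures that stay in the class. Uniqueness of
solutions limits the guesses to one language per interval. Its effective form lets the
learner trace every inconsistency to a guess that is then withdrawn for good. We have
not optimised the polynomial, and we do not know whether the number of equivalence
queries can be made independent of $m$ within polynomial time.

Our results do not cover protocols that may enter a state from which they never
terminate. Learning these means identifying a simple grammar up to bisimilarity from
its finite traces. Anchors come from complete runs, so a substitute would be needed.
The uniqueness results of~\cite{PSV26} for unnormed words may help here. The question
also remains for LL(1) grammars, where nonterminals need not generate codes, and for
deterministic pushdown automata with a fixed number of states greater than one.

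\end{document}
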